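\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\title[Toda equations with compact roots.]{Stability for the geometric Toda equations with compact roots.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\RH}{\mathbb{RH}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
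\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The geometric Toda equations govern equivariant $\tau$-primitive harmonic maps of a compact Riemann surface. McIntosh solved them by stability theory when every simple root is noncompact. We give a stability criterion which applies to every finite or affine Dynkin diagram and every real form. At each compact root one prescribes an extension class in place of a holomorphic section. The data is stable when each class avoids a secant variety determined by the degrees, and then the equations have a solution, however large the data may be. When no two compact roots are adjacent, stability is also necessary and the solution is unique. The main tool is a Moser--Trudinger inequality for Toda systems whose constant is governed by secant ranks.
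\end{abstract}

\maketitle

\section{Introduction.}

Let $\Sigma$ be a compact Riemann surface of genus $g$, with canonical bundle $K$ and a constant curvature K\"ahler form $\omega$ of area $2\pi$. Fix a connected Dynkin diagram of finite or affine type, with vertex set $I$ and Cartan matrix $\hat C$, and a labelling $\ell:I\to\{\pm1\}$. This splits $I$ into the \emph{compact} vertices $I_+$ and the \emph{noncompact} vertices $I_-$. Choose holomorphic line bundles $Q_k$ of degree $d_k$, with metrics of constant curvature, and sections $\varphi_k\in H^0(Q_kK)$. The geometric Toda equations of McIntosh \cite{McI} are\footnote{We take $\Delta=\frac12d^*d$, so that $d_j+\Delta w_j$ is the curvature of the metric $e^{w_j}|\cdot|^2$ on $Q_j$, and we absorb the constants $|\alpha_k|^2/2$ of \cite{McI} into $\varphi_k$. In \S\ref{ss:flat} we check that with these conventions \eqref{eq:Toda} is the zero curvature condition.}
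\begin{equation}\label{eq:Toda}
\Delta w_j+d_j=\sum_{k\in I}\ell_k\hat C_{jk}|\varphi_k|^2e^{w_k},\quad j\in I,
\end{equation}
for functions $w_j:\Sigma\to\R$. In the affine case one also requires $\bigotimes Q_k^{m_k}\simeq\caO$ and $\sum m_kw_k=0$, where the $m_k$ are the affine coefficients. When $\ell$ comes from a real form $G$, a solution provides an equivariant $\tau$-primitive map into $G/T$, and hence an equivariant minimal surface in the symmetric space.

For $I_+=\emptyset$ existence is settled in \cite[Thm 1.3]{McI} by the stability theory of principal pairs (see also \cite{Miy}). That theory does not apply to $\varphi$ once there is a compact vertex, and \cite{McI} ends its introduction by asking about this general case. One cannot expect a criterion which ignores the size of $\varphi$. Already for minimal surfaces in $\RH^3$ there is no solution when the section at the compact vertex is large \cite{Uhl}.

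We show that there is such a criterion if the section at each compact vertex is replaced by its Serre dual. Write $\mu=\omega/2\pi$.

\begin{defn}\label{defn:pair}
A \emph{dual Toda pair} consists of the line bundles $Q_k$, non-zero sections $\varphi_j\in H^0(Q_jK)$ for $j\in I_-$, and non-zero classes
\[
\xi_k\in H^1(Q_k^{-1})=H^0(Q_kK)^*,\quad k\in I_+.
\]
A \emph{solution} for this pair consists of functions $w_j$, together with sections $\varphi_k\in H^0(Q_kK)$ for $k\in I_+$, which satisfy \eqref{eq:Toda} and
\begin{equation}\label{eq:dual}
\xi_k(\psi)=\int_\Sigma\ip{\psi,\varphi_k}e^{w_k}\,d\mu\quad\text{for all }\psi\in H^0(Q_kK),\ k\in I_+.
\end{equation}
\end{defn}

Nothing is lost by this. Every solution of \eqref{eq:Toda} with all $\varphi_k\neq0$ is a solution for exactly one dual pair, and if some $\varphi_k$ vanish the equations reduce to those for subdiagrams \cite[\S4]{McI}.

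Integrating \eqref{eq:Toda} shows that the \emph{masses} $\rho_k=\int|\varphi_k|^2e^{w_k}d\mu$ satisfy
\begin{equation}\label{eq:mass}
d_j=\sum_{k\in I}\ell_k\hat C_{jk}\rho_k,\quad j\in I.
\end{equation}
These linear equations determine a point $\rho\in\R^I$ in the finite case and a line in the affine case. For a line bundle $L$ and an effective divisor $D$, let $\ip{D}\subset H^0(L)^*$ be the annihilator of $H^0(L(-D))$. The secant variety $\Sec_n$ is the closure of the union of the $\ip{D}$ with $\deg D=n$. For non-zero $\xi\in H^0(L)^*$ set
\[
r(\xi)=\min\{n:\xi\in\Sec_n\},\qquad r'(\xi)=\min\{\deg D:\xi\in\ip{D}\}.
\]
Then $1\leq r(\xi)\leq r'(\xi)$. We call $r(\xi)$ the \emph{secant rank} of $\xi$.

\begin{defn}\label{defn:stable}
A dual Toda pair is \emph{stable} when \eqref{eq:mass} has a solution $\rho$ with
\begin{equation}\label{eq:stable}
0<\rho_j\ \ (j\in I_-),\qquad 0<\rho_k<r(\xi_k)\ \ (k\in I_+).
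\end{equation}
\end{defn}

Solutions for a dual pair are the critical points of a functional $\caD$ of Donaldson type, given in \eqref{eq:D} below. We say $\caD$ is \emph{proper} when its sublevel sets are bounded in the Sobolev space $W^{1,2}$. Our main result combines Propositions \ref{prop:exist} and \ref{prop:converse}.

\begin{thm}\label{thm:exist}
For every diagram and every labelling, a stable dual Toda pair has a solution. More precisely, $\caD$ is then proper and attains its minimum. Conversely, if $\caD$ is proper then \eqref{eq:mass} has a solution satisfying \eqref{eq:stable} with $r'$ in place of $r$.
\end{thm}

The two ranks agree for generic $\xi_k$, and also whenever $r(\xi_k)<d_k$ (Lemma \ref{lem:rank}). In these cases stability is equivalent to properness. For $I_+=\emptyset$ the definition reduces to the conditions of \cite[Thm 1.3]{McI}. For a large class of labellings we obtain a full correspondence of Hitchin--Kobayashi type.

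\begin{thm}\label{thm:unique}
Suppose $|I|\geq2$ and no two compact vertices are adjacent. Then a dual Toda pair has a solution if and only if it is stable, and this solution is unique.
\end{thm}

Every labelling of mixed sign has a distinguished choice of line bundles for which all classes are stable. Suppose the diagram is affine and $I_\pm\neq\emptyset$. Let $x$ be half the sum of the positive coroots of the subdiagram $I_-$, and set $a_k=-\alpha_k(x)$. Then $a_j=-1$ for $j\in I_-$, while $a_k$ is a non-negative integer or half-integer for $k\in I_+$.

\begin{cor}\label{cor:all}
Let $g\geq2$, fix a square root of $K$, and take $Q_k=K^{a_k}$ for all $k$ and $\varphi_j=1$ for $j\in I_-$. Then there is a solution for every choice of non-zero classes $\xi_k\in H^0(K^{1+a_k})^*$, $k\in I_+$.
\end{cor}

The idea of prescribing a Dolbeault class and minimising a Donaldson functional is due to Gon\c{c}alves \& Uhlenbeck \cite{GonU}, for surfaces in $\RH^3$. Huang, Lucia \& Tarantello \cite{HuaLT} proved existence and uniqueness for the corresponding scalar equation with differentials of any order. Their results contain the cases $\fa_1^{(1)}$ and $\fa_2^{(2)}$ of Corollary \ref{cor:all}. Loftin \& McIntosh \cite{LofM1,LofM2} parametrised equivariant minimal surfaces in $\CH^2$, $\RH^3$ and $\RH^4$ by extension classes, using Higgs bundles. For a single compact vertex the problem is that of Hermitian--Einstein metrics on an extension of line bundles \cite{BraG,DasUW,LiSX}. The link between stability of such extensions and secant varieties goes back to Lange \& Narasimhan \cite{LanN}, and secant varieties also appear in the blow-up analysis of Tarantello \& Trapani \cite{TarT}.

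In all of this work the compact vertices are pairwise non-adjacent. The dual pair then determines a Higgs bundle whose harmonic metric solves the Toda equations, and Theorem \ref{thm:unique} is close to what nonabelian Hodge theory would lead one to expect. The essential novelty of Theorem \ref{thm:exist} lies in allowing adjacent compact vertices, as one must for superconformal surfaces in $\RH^{2m}$ with $m\geq3$. There the classes $\xi_k$ do not determine a Higgs bundle, because the extension data along non-simple compact roots is missing. It must be chosen so that the harmonic metric has no second fundamental form along those roots, and this is not a holomorphic condition.

We therefore argue directly, by proving a Moser--Trudinger inequality (Theorem \ref{thm:MT}). For prescribed sections without zeros, the inequality of Jost \& Wang \cite{JosW} gives coercivity exactly when $\rho_k<1$ for all $k$. Beyond that range one uses min-max or degree theory, as in the recent computation for $SU(3)$ in \cite{LeeLWYZ}, and integer masses are excluded. For prescribed classes the threshold rises from $1$ to $r(\xi_k)$, and integer masses below it cause no difficulty.

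Some things remain unresolved when compact vertices are adjacent. We do not prove that the minimiser is unique. Stability is then not necessary for the existence of a critical point (Example \ref{exam:unitary}). Finally, for special classes with $r(\xi_k)<r'(\xi_k)$, Theorem \ref{thm:exist} leaves a gap between its two conditions.

\section{Dual Toda pairs.}

\subsection{Notation.}

The roots $\alpha_k$, $k\in I$, span a Euclidean space $\fa$ and satisfy $\ip{\alpha_j,\alpha_k}\leq0$ for $j\neq k$. They are independent in the finite case. In the affine case the only relation is $\sum m_k\alpha_k=0$, with all $m_k>0$. Put
\[
s_k=2/|\alpha_k|^2,\qquad h_k=s_k\alpha_k,
\]
so that $\hat C_{jk}=\ip{\alpha_j,h_k}$ and $|h_k|^2=2s_k$. For $c\in\fa$ write $c_k=\ip{\alpha_k,c}$. In this way the degrees form a vector $d\in\fa$, the unknowns form a map $w:\Sigma\to\fa$, and \eqref{eq:Toda} and \eqref{eq:mass} read
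\begin{equation}\label{eq:vector}
\Delta w+d=\sum_k\ell_k|\varphi_k|^2e^{w_k}h_k,\qquad d=\sum_k\ell_k\rho_kh_k.
\end{equation}

The Laplacian satisfies $(\Delta u)\,\omega=-i\partial\bar\partial u$. For functions with values in $\R$ or $\fa$ we write
\[
\bar u=\int u\,d\mu,\qquad \caE(u,v)=\int\ip{u,\Delta v}\,d\mu,\qquad \caE(u)=\caE(u,u).
\]
The letter $C$ denotes positive constants which may depend on the data but not on the functions being estimated. The classical Moser--Trudinger inequality \cite{Fon} states that
\begin{equation}\label{eq:classical}
\log\int e^u\,d\mu\leq\bar u+\tfrac14\caE(u)+C.
\end{equation}
We also use its standard consequence that $u\mapsto e^u$ is smooth from $W^{1,2}$ to $L^p$, for $p<\infty$, and takes weakly convergent sequences to convergent ones.

Let $\Gamma(x,y)$ be the Green function of $\Delta$ with respect to $\mu$, normalised to have mean zero. It equals $-\log\operatorname{dist}(x,y)^2+O(1)$, and in particular is bounded below. For an effective divisor $D=\sum p_i$ put $\Gamma_D=\sum\Gamma(\cdot,p_i)$.

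Let $L$ be a line bundle with a metric of constant curvature. A non-zero $\psi\in H^0(L)$ satisfies $\log|\psi|^2=\int\log|\psi|^2d\mu-\Gamma_{\operatorname{div}\psi}$. Writing $\|\psi\|$ for the $L^2$ norm, it follows that
\begin{equation}\label{eq:sections}
\int\log|\psi|^2d\mu\geq\log\|\psi\|^2-C,\qquad
|\psi|^2\leq C\|\psi\|^2e^{-\Gamma_D}\quad\text{if }\psi\in H^0(L(-D)),
\end{equation}
with $C$ independent of $\psi$ and $D$.

\subsection{Secant ranks.}

\begin{lem}\label{lem:rank}
Let $L=QK$ and let $\xi\in H^0(L)^*$ be non-zero.
\begin{enumerate}
\item There is a constant $C$ such that, for every effective divisor $D$ of degree $r(\xi)-1$, some $\psi\in H^0(L(-D))$ has $\xi(\psi)=1$ and $\|\psi\|\leq C$.
\item If $r(\xi)<\deg Q$ then $r(\xi)=r'(\xi)$.
\item Outside a proper algebraic subset of $H^0(L)^*$ we have $r(\xi)=r'(\xi)\geq\frac12h^0(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
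The norm of the restriction of $\xi$ to $H^0(L(-D))$ is the distance from $\xi$ to $\ip{D}$. This is at least the distance from $\xi$ to the closed set $\Sec_{r(\xi)-1}$, which is positive. This gives (1).

Let $Y_n$ be the union of the $\ip{D}$ with $\deg D=n$. If $n<\deg Q$ then $H^1(L(-D))=0$ for all such $D$. The spaces $\ip{D}$ then form a vector bundle over the compact symmetric product, so $Y_n$ is closed. This gives (2).

In general $Y_n$ is constructible, of dimension at most $2n$. Let $n$ be least such that $\Sec_n=H^0(L)^*$. Then $2n\geq h^0(L)$, and both ranks equal $n$ on $Y_n\setminus\Sec_{n-1}$, which contains a non-empty Zariski open set.
\end{proof}

\subsection{The functional.}

For $u\in W^{1,2}(\Sigma)$ let $\|\xi\|_u$ be the norm on $H^0(L)^*$ dual to the norm $(\int|\psi|^2e^ud\mu)^{1/2}$ on $H^0(L)$. Given a dual Toda pair, set
\[
N_k(w)=\begin{cases}\int|\varphi_k|^2e^{w_k}d\mu,&k\in I_-,\\ \|\xi_k\|^2_{w_k},&k\in I_+.\end{cases}
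\]
For a constant $c\in\fa$ we have
\begin{equation}\label{eq:scale}
N_k(w+c)=e^{-\ell_kc_k}N_k(w).
\end{equation}
Define $\caD$ on $W^{1,2}(\Sigma,\fa)$ by
\begin{equation}\label{eq:D}
\caD(w)=\tfrac12\caE(w)+\ip{d,\bar w}+\sum_{k\in I}s_kN_k(w).
\end{equation}

\begin{lem}\label{lem:EL}
The functional $\caD$ is smooth and sequentially weakly lower semicontinuous. Its critical points are the solutions for the dual pair.
\end{lem}

\begin{proof}
The Gram matrix of a basis of $H^0(Q_kK)$ for the weight $e^{w_k}$ is smooth and sequentially weakly continuous in $w$. Hence so is each $N_k$, and the first statement follows.

For $k\in I_+$, equation \eqref{eq:dual} determines $\varphi_k$ uniquely in terms of $w$. Differentiating the inverse of the Gram matrix gives $\delta N_k=-\int|\varphi_k|^2e^{w_k}\,\delta w_k\,d\mu$. For $k\in I_-$ the same formula holds with the opposite sign. So $w$ is critical precisely when it is a weak solution of the first equation in \eqref{eq:vector}. The right hand side of that equation lies in every $L^p$, so weak solutions are smooth.
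\end{proof}

\subsection{The flat connection.}\label{ss:flat}

Let $\fg$ be the complex simple Lie algebra of the diagram, with $\xi\mapsto-\xi^*$ a compact real structure. Choose root vectors $e_k$ with
\[
[h_k,e_j]=\hat C_{jk}e_j,\qquad [e_j,e_k^*]=\delta_{jk}h_k,
\]
as in \cite[\S3]{McI}. The $Q_k$ define a bundle $E$ of Lie algebras with fibre $\fg$, in which $Q_k$ is the line bundle with fibre $\mathbb{C}e_k$.

A map $w$ defines a metric on $E$, whose Chern connection $\nabla$ has curvature $iF^\nabla=(d+\Delta w)\omega$. Let $\varphi_k^*$ be the $Q_k^{-1}$-valued $(0,1)$-form adjoint to $\varphi_k$ in this metric, so that $i\varphi_k\wedge\varphi_k^*=|\varphi_k|^2e^{w_k}\omega$. Then \eqref{eq:dual} says that $\varphi_k^*$ represents $\xi_k$ in Dolbeault cohomology. Put
\[
\Phi=\sum_{j\in I_-}\varphi_je_j,\qquad B=\sum_{k\in I_+}\varphi_ke_k,\qquad \nabla_B=\nabla+B-B^*.
\]
Since $[B^*\wedge\Phi]=0$, the field $\Phi$ is holomorphic for the operator $\bar\partial-B^*$. Moreover
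\begin{equation}\label{eq:Hitchin}
i\big(F^{\nabla_B}+[\Phi\wedge\Phi^*]\big)=\Big(\Delta w+d-\sum_k\ell_k|\varphi_k|^2e^{w_k}h_k\Big)\omega.
\end{equation}
Thus \eqref{eq:Toda} is Hitchin's equation for the Higgs bundle $(E,\bar\partial-B^*,\Phi)$ of \cite[Prop.\ 6.1]{McI}. Equally, it is the flatness of $\nabla_B+\Phi+\Phi^*$.

\section{A Moser--Trudinger inequality for extension classes.}

\subsection{Smoothed point masses.}

For $b=(x,t)\in\Sigma\times(0,1]$ put $U_b=e^{-t\Delta}\Gamma(\cdot,x)$. This is the Green potential of the heat kernel measure centred at $x$, which is a probability measure. For a function $f$ of mean zero write $f_t=e^{-t\Delta}f$. We will use the following four facts:
\begin{align}
\caE(f,U_b)&=f_t(x),& \caE(U_b)&=\log(1/t)+O(1),\label{eq:heat1}\\
U_b&\leq\Gamma(\cdot,x)+1,& \int|f-f_t|^2d\mu&\leq t\,\caE(f).\label{eq:heat2}
\end{align}
Let $p_t(x,y)$ be the heat kernel with respect to $\mu$. The first fact is immediate. The second follows from
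\[
\tfrac{d}{dt}\caE(U_b)=2-2p_{2t}(x,x)=-1/t+O(1).
\]
The third follows from $\partial_tU_b=1-p_t(\cdot,x)\leq1$. The fourth follows from the spectral theorem, since $(1-e^{-s})^2\leq s$ for $s\geq0$.

The next lemma says that, up to a logarithmic error, the integral of $e^f$ is controlled by a single point and a single scale.

\begin{lem}\label{lem:rough}
For $f\in W^{1,2}(\Sigma)$ of mean zero put $M(f)=\sup_b\,[\caE(f,U_b)-\caE(U_b)]$. Then
\[
\log\int e^fd\mu\leq M(f)+2\log(2+\caE(f))+C.
\]
\end{lem}

\begin{proof}
By \eqref{eq:heat1} there is a constant $C_0$ such that $M=M(f)+C_0$ satisfies
\[
f_t\leq M-1+\log(1/t)\quad\text{on }\Sigma,\ \text{for all }t\in(0,1].
\]
Since $f_1$ has mean zero, $M\geq1$. For $\lambda\geq0$ let $m(\lambda)=\mu\{f>M+\lambda\}$. On this set $f-f_t>1$ for $t=e^{-\lambda}$, so \eqref{eq:heat2} gives
\[
m(\lambda)\leq e^{-\lambda}\caE(f).
\]
Applying \eqref{eq:classical} to $2f$ also gives $m(\lambda)\leq Ce^{\caE(f)-2\lambda}$. Use the first bound for $\lambda\leq\caE(f)$ and the second for larger $\lambda$. Then
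\[
\int e^fd\mu\leq e^M\Big(1+\int_0^\infty e^\lambda m(\lambda)\,d\lambda\Big)\leq e^M\big(\caE(f)^2+C\big).\qedhere
\]
\end{proof}

\subsection{A single class.}

To bound $\|\xi\|_u$ from below we need a section $\psi$ with $\xi(\psi)=1$ which is small where $e^u$ is large. We may prescribe $r(\xi)-1$ of its zeros, and we choose these as one chooses Fekete points. (For a different use of such point configurations in Moser--Trudinger inequalities see \cite{Ber}.)

\begin{prop}\label{prop:single}
Let $\xi\in H^0(L)^*$ be non-zero and put $r=r(\xi)$. For every $u\in W^{1,2}(\Sigma)$ of mean zero there is a smooth probability measure whose Green potential $U$ satisfies
\[
\log\|\xi\|_u^2\geq r\caE(U)-\caE(u,U)-2\log(2+\caE(u))-C.
\]
\end{prop}

\begin{proof}
Given $b_1,\ldots,b_r$, with $b_i=(x_i,t_i)$, write $U_i=U_{b_i}$ and $S=\sum U_i$. Consider
\begin{align*}
\Psi&=\sum_i\caE(u,U_i)-\sum_i\caE(U_i)-\sum_{i<j}\caE(U_i,U_j)\\
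&=\caE(u,S)-\tfrac12\caE(S)-\tfrac12\sum_i\caE(U_i)\ \leq\ \tfrac12\caE(u)-\tfrac12\sum_i\caE(U_i).
\end{align*}
This is continuous in the $b_i$, and by \eqref{eq:heat1} it tends to $-\infty$ as any $t_i\to0$. So it attains a maximum, and we fix a maximising configuration. Comparison with a configuration having all $t_i=1$ shows that
\begin{equation}\label{eq:size}
\sum_i\caE(U_i)\leq C(1+\caE(u)).
\end{equation}

Fix $i$ and put $f=u-\sum_{j\neq i}U_j$. As a function of $b_i$ alone, $\Psi$ equals $\caE(f,U_i)-\caE(U_i)$ plus a constant. Maximality therefore gives
\[
M(f)=\caE(f,U_i)-\caE(U_i)=\caE(u-S,U_i).
\]
Apply Lemma \ref{lem:rank}(1) to $D=\sum_{j\neq i}x_j$. By \eqref{eq:sections} and \eqref{eq:heat2}, the resulting section satisfies
\[
\xi(\psi)=1,\qquad |\psi|^2\leq Ce^{-\Gamma_D}\leq C\exp\Big(-\sum_{j\neq i}U_j\Big).
\]
Hence $\|\xi\|_u^{-2}\leq\int|\psi|^2e^ud\mu\leq C\int e^fd\mu$. By \eqref{eq:size} we have $\caE(f)\leq C(1+\caE(u))$, so Lemma \ref{lem:rough} yields
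\[
-\log\|\xi\|_u^2\leq\caE(u-S,U_i)+2\log(2+\caE(u))+C.
\]
Now average over $i$ and take $U=S/r$.
\end{proof}

\subsection{The system.}

Proposition \ref{prop:single} says more than the scalar inequality one gets by optimising over $U$. It provides a \emph{positive} measure, and this lets us exploit the signs in the Cartan matrix. The same use of positivity occurs in the duality approach to the Jost--Wang inequality \cite{Wan,ShaW}.

\begin{thm}\label{thm:MT}
Suppose $I_+\neq\emptyset$. Let $\rho_k>0$ for $k\in I_+$ and put $\theta=\max_{k\in I_+}\rho_k/r(\xi_k)$. Then every $w\in W^{1,2}(\Sigma,\fa)$ of mean zero satisfies
\[
\frac\theta2\caE(w)+\sum_{k\in I_+}s_k\rho_k\log\|\xi_k\|^2_{w_k}\geq-C\log(2+\caE(w)).
\]
\end{thm}

\begin{proof}
All sums in this proof are over $I_+$. Let $V_k$ be the potential which Proposition \ref{prop:single} assigns to $\xi_k$ and $w_k$, and put $y=\sum\rho_kV_kh_k$. Then
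\[
\caE(w,y)=\sum s_k\rho_k\caE(w_k,V_k).
\]
The number $\caE(V_j,V_k)$ is the integral of $\Gamma$ against a product of probability measures, so it is at least $\inf\Gamma$. Since $\ip{h_j,h_k}\leq0$ for $j\neq k$ and $|h_k|^2=2s_k$, we obtain
\[
\caE(y)\leq2\sum s_k\rho_k^2\,\caE(V_k)+C\leq2\theta\sum s_k\rho_k\,r(\xi_k)\caE(V_k)+C.
\]
Summing the inequalities of Proposition \ref{prop:single} with weights $s_k\rho_k$ therefore gives
\[
\sum s_k\rho_k\log\|\xi_k\|^2_{w_k}\geq\frac1{2\theta}\caE(y)-\caE(w,y)-C\log(2+\caE(w)).
\]
Finally, $\frac1{2\theta}\caE(y)-\caE(w,y)\geq-\frac\theta2\caE(w)$.
\end{proof}

\section{Existence of solutions via stability.}

\begin{prop}\label{prop:exist}
For a stable dual Toda pair, $\caD$ is proper and attains its minimum.
\end{prop}

\begin{proof}
Let $\rho$ satisfy \eqref{eq:mass} and \eqref{eq:stable}, and write $w^0=w-\bar w$. By \eqref{eq:vector} and \eqref{eq:scale},
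\[
\ip{d,\bar w}=\sum_ks_k\rho_k\ell_k\bar w_k=\sum_ks_k\rho_k\big(\log N_k(w^0)-\log N_k(w)\big).
\]
Hence
\begin{equation}\label{eq:split}
\caD(w)=\Big[\tfrac12\caE(w)+\sum_ks_k\rho_k\log N_k(w^0)\Big]+\sum_ks_k\big[N_k(w)-\rho_k\log N_k(w)\big].
\end{equation}
For $k\in I_-$, Jensen's inequality gives $\log N_k(w^0)\geq-C$. Stability says that $\theta<1$ in Theorem \ref{thm:MT} (take $\theta=0$ if $I_+=\emptyset$). So the first bracket is at least
\[
\tfrac12(1-\theta)\caE(w)-C\log(2+\caE(w)).
\]
Each remaining bracket is bounded below and is a proper function of $\log N_k(w)$. Thus $\caE(w)$ and all $|\log N_k(w)|$ are bounded on any sublevel set of $\caD$.

When $\caE(w)$ is bounded, \eqref{eq:classical}, \eqref{eq:sections} and Jensen's inequality show that $\int|\psi|^2e^{w^0_k}d\mu$ is uniformly comparable to $\|\psi\|^2$ on $H^0(Q_kK)$. So $|\log N_k(w^0)|$ is bounded too, and by \eqref{eq:scale} so is each $\bar w_k$. The roots span $\fa$, so $\caD$ is proper. By Lemma \ref{lem:EL} it attains its minimum, and the minimiser is a solution.
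\end{proof}

\begin{prop}\label{prop:converse}
Put $R_k=r'(\xi_k)$. Suppose \eqref{eq:mass} has no solution with all $\rho_j>0$ and with $\rho_k<R_k$ for all $k\in I_+$. Then $\caD$ is not proper.
\end{prop}

\begin{proof}
We first find a non-zero $c\in\fa$ of one of the following two kinds:
\begin{enumerate}
\item[(i)] $\ell_jc_j\geq0$ for all $j$, and $\ip{d,c}\leq0$;
\item[(ii)] for some $k\in I_+$ we have $c_k=-1$, $\ell_jc_j\geq0$ for all $j\neq k$, and $\ip{d,c}\leq-s_kR_k$.
\end{enumerate}
Let $X_k=(0,R_k)$ for $k\in I_+$ and $X_k=(-\infty,0)$ for $k\in I_-$. Write $d=\sum x_kh_k$. The hypothesis is that this cannot be done with $x_k\in X_k$ for all $k$.

In the finite case some $x_k\notin X_k$. Take $c_j=0$ for $j\neq k$. Take $c_k=-1$ if $x_k\geq\sup X_k$, and $c_k=1$ otherwise.

In the affine case put $n_k=m_k/s_k$, so that $\sum n_kh_k=0$. The intervals $T_k=\{t:x_k+tn_k\in X_k\}$ have no common point, so $\sup T_k\leq\inf T_j$ for some $k\neq j$. Necessarily $j\in I_+$. There is a vector $c\in\fa$ with $c_k=-1$, $c_j=m_k/m_j$ and all other components zero. It satisfies
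\[
\ip{d,c}=m_k\Big(\frac{x_j}{n_j}-\frac{x_k}{n_k}\Big)\leq-s_k\sup X_k,
\]
so it is of kind (i) if $k\in I_-$ and of kind (ii) if $k\in I_+$.

In case (i), \eqref{eq:scale} shows that $\caD(tc)$ is bounded above as $t\to\infty$, so $\caD$ is not proper.

In case (ii) choose $D$ of degree $R=R_k$ with $\xi_k\in\ip{D}$. For small $\e>0$ put
\[
v=-\log(e^{-\Gamma_D}+\e^2),\qquad t=2\log(1/\e),\qquad w=tc+vh_k.
\]
The function $v$ is smooth and $-C\leq v\leq\min(\Gamma_D,t)$, so $\bar v$ is bounded and $\bar w$ is unbounded as $\e\to0$. We show that $\caD(w)$ stays bounded above.

Off $D$ we have $\Delta(-\Gamma_D)=R$. The function $s\mapsto\log(e^s+\e^2)$ is convex with derivative in $(0,1)$, so $\Delta v\geq-R$. Therefore
\[
\caE(v)=\int v\,(\Delta v+R)\,d\mu-R\bar v\leq Rt+C,
\]
and hence $\frac12\caE(w)+\ip{d,\bar w}\leq s_kRt+t\ip{d,c}+C\leq C$.

For $j\neq k$ we have $w_j=tc_j+\hat C_{jk}v$ with $\hat C_{jk}\leq0$. If $j\in I_-$ this is bounded above, and if $j\in I_+$ it is at least $\hat C_{jk}\Gamma_D$. In both cases $N_j(w)\leq C$.

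It remains to bound $N_k(w)=\e^{-2}\|\xi_k\|^2_{2v}$. Since $\xi_k\in\ip{D}$, the number $\xi_k(\psi)$ is a fixed linear combination of the Taylor coefficients of $\psi$ of order less than $m$, at the points of $D$ of multiplicity $m$. Let $a$ be one such coefficient, of order $i<m$. On the coordinate disc of radius $\delta=\e^{1/m}$ about the point we have $e^{2v}\geq\e^{-4}/C$. So
\[
C\int|\psi|^2e^{2v}d\mu\geq\e^{-4}|a|^2\delta^{2i+2}\geq\e^{-2}|a|^2.
\]
Thus $\|\xi_k\|^2_{2v}\leq C\e^2$, as required.
\end{proof}

This proves Theorem \ref{thm:exist}.

\begin{rem}\label{rem:endpoint}
Suppose the diagram is affine and $I_+\neq\emptyset$. Along the line \eqref{eq:mass} the compact masses increase together while the noncompact ones decrease. Let $\rho^*$ be the point of this line at which $\min_{k\in I_+}\rho^*_k=0$. Then the pair is stable if and only if
\[
\rho_j^*>0\ \ (j\in I_-),\qquad \rho_k^*<r(\xi_k)\ \ (k\in I_+).
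\]
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The relation $\bigotimes Q_k^{m_k}\simeq\caO$ holds because $\sum m_ka_k=0$. We have $d=(2-2g)x$, and $x$ is a combination of the $h_j$, $j\in I_-$, with positive coefficients. So $\rho_j^*>0$ on $I_-$ and $\rho_k^*=0$ on $I_+$. Since $r(\xi_k)\geq1$, the pair is stable by Remark \ref{rem:endpoint}.
\end{proof}

\begin{cor}\label{cor:generic}
Suppose \eqref{eq:mass} has a positive solution $\rho$ with
\[
\sum_{j\neq k}\ell_j|\hat C_{kj}|\rho_j<g-1\quad\text{for all }k\in I_+.
\]
Then for any non-zero $\varphi_j$, $j\in I_-$, and generic $\xi_k$, $k\in I_+$, there is a solution.
\end{cor}

\begin{proof}
By \eqref{eq:mass} the hypothesis says $2\rho_k<d_k+g-1$, and $d_k+g-1\leq h^0(Q_kK)$ by Riemann--Roch. Now apply Lemma \ref{lem:rank}(3) and Theorem \ref{thm:exist}.
\end{proof}

\section{Non-adjacent compact vertices.}

In this section $|I|\geq2$ and no two compact vertices are adjacent. The diagram is connected, so every compact vertex has a noncompact neighbour. Theorem \ref{thm:unique} follows from Theorem \ref{thm:exist} and the next two propositions.

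\begin{prop}
The masses of any solution satisfy $\rho_k<r(\xi_k)$ for all $k\in I_+$. In particular the pair is stable.
\end{prop}

\begin{proof}
The $k$-th equation is $\Delta w_k+d_k=2a+b$, where
\[
a=|\varphi_k|^2e^{w_k},\qquad b=\sum_{j\in I_-}|\hat C_{kj}|\,|\varphi_j|^2e^{w_j}.
\]
Both functions are positive off a finite set, so $d_k>2\rho_k$. Suppose $r(\xi_k)\leq\rho_k$. Then $r(\xi_k)<d_k$, and by Lemma \ref{lem:rank}(2) we have $\xi_k\in\ip{D}$ for some $D$ with $\deg D\leq\rho_k$.

Let $V=Q_k^{-1}\oplus\caO$, with the metric given by $w$ on the first summand and the trivial metric on the second. Give it the holomorphic structure
\[
\begin{pmatrix}\bar\partial&\varphi_k^*\\0&\bar\partial\end{pmatrix},
\]
which makes it the extension with class $\xi_k$. Because $\varphi_k$ is holomorphic, the curvature of $V$ is diagonal:
\[
iF^V=\begin{pmatrix}-\Delta w_k-d_k+a&0\\0&-a\end{pmatrix}\omega=\begin{pmatrix}-a-b&0\\0&-a\end{pmatrix}\omega.
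\]

By Serre duality, $\xi_k\in\ip{D}$ means that $\xi_k$ maps to zero in $H^1(Q_k^{-1}(D))$. So the inclusion $\caO(-D)\to\caO$ lifts to $V$, and $V$ has a holomorphic line subbundle $M$ with $\deg M\geq-\rho_k$. Let $\tau$ be the squared length of the $Q_k^{-1}$-component of a unit vector in $M$. Curvature decreases in holomorphic subbundles, so
\[
\deg M\leq-\rho_k-\int b\tau\,d\mu.
\]
This forces $\tau\equiv0$, so that the summand $\caO$ is a holomorphic subbundle. But $\varphi_k^*\neq0$, a contradiction.
\end{proof}

\begin{prop}
A dual Toda pair has at most one solution.
\end{prop}

\begin{proof}
Let $w,w'$ be solutions, with forms $B^*$ and $B'^*$ as in \S\ref{ss:flat}, each adjoint being taken in its own metric. These represent the same classes, so $B'^*=B^*-\bar\partial\eta$ for some $\eta=\sum_{k\in I_+}\eta_ke_k^*$. The elements $e_k^*$, $k\in I_+$, commute with each other by non-adjacency, and they commute with $e_j$ for $j\in I_-$. Hence $e^{\ad\eta}$ is an isomorphism between the two Higgs bundles. By \eqref{eq:Hitchin} we obtain two solutions of Hitchin's equation on $(E,\bar\partial-B^*,\Phi)$.

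Let $H$ be the reductive group generated by the torus and the root groups of $\pm\alpha_k$, $k\in I_+$. Both metrics are reductions of the same $H$-bundle to a maximal compact subgroup. They therefore differ by $e^{\ad s}$, where $s$ is self-adjoint and has the form
\[
s=s_0+\sum_{k\in I_+}(\sigma_ke_k+\bar\sigma_ke_k^*),\qquad s_0:\Sigma\to\fa.
\]
If two solutions of Hitchin's equation on a compact surface differ by a positive self-adjoint endomorphism, then that endomorphism is parallel and commutes with the Higgs field. This follows by integrating the Bochner formula for its trace \cite[Lemma 3.1]{Sim}. Thus $(\bar\partial-\ad B^*)s=0$ and
\[
0=[s,\Phi]=\sum_{j\in I_-}\ip{\alpha_j,s_0}\varphi_je_j+\sum_{j\in I_-,\ k\in I_+}\sigma_k\varphi_j[e_k,e_j].
\]
The weights $\alpha_j$ and $\alpha_j+\alpha_k$ which occur here are distinct, because any linear relation between the roots has all its coefficients non-zero and of one sign. Also $[e_k,e_j]\neq0$ when $j$ and $k$ are adjacent. So $\sigma_k=0$ for all $k\in I_+$, and $\ip{\alpha_j,s_0}=0$ for all $j\in I_-$.

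The equation $(\bar\partial-\ad B^*)s_0=0$ now gives $\ip{\alpha_k,s_0}=0$ for $k\in I_+$. Hence $s=0$, and $e^{\ad\eta}$ is an isometry between the metrics defined by $w'$ and $w$. By uniqueness in the Iwasawa decomposition of $H$ we conclude that $\eta=0$ and $w=w'$.
\end{proof}

\section{Examples.}

We number vertices as in \cite[Appendix B]{McI}. The first two examples recover known parametrisations. The last two have adjacent compact vertices.

\begin{exam}
Take $\fa_2^{(1)}$ with $I_+=\{1\}$, which governs minimal surfaces in $\CH^2$. Equations \eqref{eq:mass} give
\[
2d_0+d_2=-3(\rho_0+\rho_1),\qquad d_0+2d_2=-3(\rho_2+\rho_1).
\]
By Remark \ref{rem:endpoint} the pair is stable precisely when $2d_0+d_2<0$ and $d_0+2d_2<0$, whatever $\xi_1$ may be. These are the inequalities of \cite{LofM1}, which \cite[Example 6.4]{McI} derives for $\varphi_1=0$.
\end{exam}

\begin{exam}
Take $\fc_2^{(1)}$ with $I_-=\{1\}$, $Q_1=K^{-1}$ and $\varphi_1=1$, which governs minimal immersions into $\RH^4$. Write $d_0=2g-2+e$ and $d_2=2g-2-e$, and suppose $e\geq0$. Then
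\[
\rho^*=\big(e,\ \tfrac12(2g-2-e),\ 0\big).
\]
So there is a solution, necessarily unique, if and only if $e<2g-2$ and $r(\xi_0)>e$. Compare \cite{LofM2}.
\end{exam}

\begin{exam}
Take $\fb_m^{(1)}$, $m\geq3$, with $I_-=\{m\}$. The real form is $\mathfrak{so}(2m,1)$ and the compact vertices form a connected diagram of type $\mathfrak{d}_m$. Here $a_{m-1}=1$ and $a_k=0$ for $k<m-1$. Let $g\geq2$ and choose any non-zero classes
\[
\xi_{m-1}\in H^0(K^2)^*,\qquad \xi_0,\ldots,\xi_{m-2}\in H^0(K)^*.
\]
Corollary \ref{cor:all} then provides an equivariant superconformal minimal immersion $\tilde\Sigma\to\RH^{2m}$, inducing the given conformal structure and realising these classes.
\end{exam}

\begin{exam}\label{exam:unitary}
Take the finite diagram $\fa_{n-1}$ with every vertex compact. Solutions are projectively unitary local systems together with an equivariant holomorphic curve in $\CP^{n-1}$. Choose positive integers $\rho_1,\ldots,\rho_{n-1}$, put $\rho_0=\rho_n=0$, and take any line bundles of degrees $d_k=2\rho_k-\rho_{k-1}-\rho_{k+1}$. If $\rho_{k-1}+\rho_{k+1}<g-1$ for all $k$, then Corollary \ref{cor:generic} gives a solution for generic classes. Here every mass is one of the critical values of the mean field Toda system.

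The same diagram shows that stability is not necessary for existence in general. On $\CP^1$ take $Q_k=K^{-1}$ and $\varphi_k=1$. There is a constant solution, given by the rational normal curve, with $\rho_k=k(n-k)$. But $h^0(Q_kK)=1$, so every $r(\xi_k)=1$. By Proposition \ref{prop:converse}, $\caD$ is not proper in this case.
\end{exam}

\end{document}
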